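\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[lite]{amsrefs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
\newcommand*{\FF}{\mathbb F}
\newcommand*{\YY}{\mathbb Y}
\newcommand*{\LL}{\mathcal L}
\newcommand*{\DD}{\mathcal D}
\newcommand*{\U}{\mathcal U}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Contvin}{\textup C_0}
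\newcommand*{\Specn}{\overline{\C}{}^{\mu}}
\newcommand*{\Fq}{F_{\mu}}
\newcommand*{\qE}{\textup E_q(2)}
\newcommand*{\Id}{\textup{id}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\conj}[1]{\overline{#1}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{An elementary construction of the braided quantum $\textup E(2)$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rahaman and Roy proved that for every complex \(q\) with \(0<\abs{q}<1\) the deformation \(\qE\) is a braided \(\Cst\)-quantum group over the circle, generated by a manageable braided multiplicative unitary. We give a short, self-contained proof. It rests on three elementary properties of the Fourier coefficients of the quantum exponential function: a recurrence, a symmetry and a decay estimate. The general existence theorem for braided \(\Cst\)-quantum groups and the theory of \(\Cst\)-algebras generated by unbounded elements are not needed. The required operator equalities are proved directly, and the case of real \(q\) is a corollary.
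\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Woronowicz~\cites{W1991a,W1991b} deformed the double cover of the Euclidean motion group of the plane into a family of quantum groups \(\qE\), indexed by \(0<q<1\). Rahaman and Roy~\cite{RR2021} extended this family to complex parameters. To describe their result, fix \(q\in\C\) with \(0<\abs{q}<1\) and put
\[
 \mu\defeq\abs{q},\qquad \phi\defeq q/\mu,\qquad \zeta\defeq q/\conj q=\phi^2,\qquad
 \Specn\defeq\{z\in\C : \abs{z}\in\mu^{\Z}\}\cup\{0\}.
\]
On \(\LL=\ell^2(\Z^2)\), with its standard basis, consider the operators
\begin{equation}
 \label{eq:vn}
 v e_{i,j}=e_{i-1,j},\qquad n e_{i,j}=q^i e_{i,j+1}.
\end{equation}
The first is unitary, the second is normal with \(\Sp(n)=\Specn\), and \(vnv^*=qn\). The closed linear span of the operators \(v^rf(n)\), for \(r\in\Z\) and \(f\in\Contvin(\Specn)\), is the crossed product \(B=\Contvin(\Specn)\rtimes\Z\). The circle \(\T\) acts on \(B\), with \(v\) of degree \(0\) and \(n\) of degree~\(1\). The \(R\)-matrix \((k,l)\mapsto\zeta^{kl}\) then determines a twisted tensor product \(B\boxtimes B\), with embeddings \(j_1,j_2\) of the two factors. The main theorem of~\cite{RR2021} (Theorem~5.9 there, together with Theorem~4.6) says that the formulas
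\begin{equation}
 \label{eq:comult}
 \Delta_B(v)=j_1(v)j_2(v),\qquad
 \Delta_B(n)=j_1(v)j_2(n)\dotplus j_1(n)j_2(v^*)
\end{equation}
make \(B\) a braided \(\Cst\)-quantum group over \(\T\), generated by an explicit manageable braided multiplicative unitary~\(\FF\). Here \(\dotplus\) is the closure of the sum. Our purpose is to give a simpler proof of this statement, which appears below as Theorems~\ref{the:unitary} and~\ref{the:main}. We do not revisit its applications in~\cite{RR2021} to bosonisation and contraction.

The original proof draws on several substantial theories. The pentagon equation for \(\FF\) comes from Woronowicz's operator equalities~\cite{W1992a}. The unitary is then transported to the category of Yetter--Drinfeld representations. There Roy's existence theorem~\cite{R2023}, which is proved by bosonisation~\cite{MRW2017} and Landstad--Vaes theory, produces a braided quantum group on the space of slices of~\(\FF\). To identify this space with \(B\), one embeds \(\FF\) in a family of unitaries satisfying modified pentagon equations, and applies affiliation criteria from~\cites{W1992a,R2023} and the theory of unbounded generators~\cite{W1995}. We know of no other proof. The later construction of the dual~\cite{R2022} builds on the same results, and the transmutation method of Habbestad and Neshveyev~\cite{HN2023}, which recovers the braided \(\textup{SU}_q(2)\) of~\cite{KMRW2016} from the real case, is developed for Hopf \(^*\)-algebras.

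Our proof differs in two places. First, we compute the slices of \(\FF\) outright. Up to phases, its matrix entries are the operators \(v^rg(n)\), where \(g\) runs through the dilates of one explicit function in each Fourier mode. A Wiener-type argument shows that these functions are total in \(\Contvin(\Specn)\). Thus the slices span \(B\), and no general theorem is needed to see that they form a \(\Cst\)-algebra. Secondly, all the unbounded operators involved are weighted shifts on a lattice. For these, the two operator equalities we need follow in about a page from a three-term recurrence, by truncating a series. Apart from the definition of the monoidal product~\(\boxtimes\), which enters the statement, we use only textbook operator theory and Euler's two \(q\)-exponential series.

Several ingredients are borrowed, although we prove them all. The unitary \(\FF\), the operators witnessing its manageability, and the reduction of the pentagon equation to a five-term identity are from~\cite{RR2021}; they have predecessors in~\cites{W1991a,B1992,MRW2017}. The identities of Proposition~\ref{prop:equalities} are Woronowicz's~\cite{W1992a}. As far as we recall, the plan of proving a commutation relation and then rescaling also goes back to his work on exponential equations~\cites{W1992a,W2000}. For the formal algebra behind it, see~\cites{FK1994,V2011}. For real \(q\), the occurrence of \(q\)-Bessel functions as matrix entries is well known~\cites{VK1989,B1992}. The derivation of the cancellation conditions is the usual one for multiplicative unitaries~\cites{BS1993,W1996,R2023}.

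The article is arranged as follows. Section~\ref{sec:prelim} contains the definitions, specialised to the circle. Section~\ref{sec:exp} treats the quantum exponential function. In Section~\ref{sec:unitary} we show that \(\FF\) is a manageable braided multiplicative unitary, and in Section~\ref{sec:group} that it generates \((B,\Delta_B)\).

\section{Preliminaries}
\label{sec:prelim}

Square brackets denote the closed linear span, and inner products are linear in the second variable. For \(\Cst\)-algebras \(C\) and \(D\), we write \(\U(C)\) for the unitary multipliers of \(C\), and \(\Mor(C,D)\) for the nondegenerate \(^*\)-homomorphisms from \(C\) to the multiplier algebra of~\(D\). Morphisms are extended to multipliers and affiliated elements without change of notation. Polar decompositions are written \(T=\Phi_T\abs{T}\).

\subsection{The circle action and the twisted tensor product}
Let \(\Z\) act on \(\Specn\) through multiplication by~\(q\). The representation of \(B=\Contvin(\Specn)\rtimes\Z\) given by~\eqref{eq:vn} is nondegenerate. It is faithful, because it is faithful on \(\Contvin(\Specn)\) and the unitaries \(e_{i,j}\mapsto\lambda^{-i}e_{i,j}\), \(\lambda\in\T\), implement the dual action. So we regard \(B\) as a subalgebra of \(\Bound(\LL)\). Define unitaries
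\[
 U_\lambda e_{i,j}=\lambda^je_{i,j}\quad(\lambda\in\T),\qquad
 P=U_\zeta^*,\qquad
 Z(e_{i,j}\otimes e_{k,l})=\zeta^{-jl}e_{i,j}\otimes e_{k,l}.
\]
Conjugation by \(U_\lambda\) sends \(v^rf(n)\) to \(v^rf(\lambda n)\), and so defines a continuous action of \(\T\) on~\(B\). The braiding of the representation \((\LL,U)\) with itself is \(Z\Sigma\), where \(\Sigma\) is the flip.

The \(\Cst\)-algebras with a circle action form a monoidal category under the twisted tensor product \(\boxtimes\) of~\cites{MRW2014,MRW2016}. Concretely, \(B\boxtimes B\) is the \(\Cst\)-algebra \([j_1(B)j_2(B)]\), where
\[
 j_1(b)=b\otimes1,\qquad j_2(b)=Z(1\otimes b)Z^*,
\]
and \(\T\) acts on it by conjugation with \(U_\lambda\otimes U_\lambda\). In particular,
\begin{equation}
 \label{eq:j2}
 j_2(v)=1\otimes v,\qquad j_2(n)=P\otimes n.
\end{equation}

\subsection{Braided C*-quantum groups over the circle}
The next two definitions spell out the notions of~\cite{RR2021}*{Section 3} for the representation \((\LL,U)\). In the conjugate space \(\conj\LL\) the vector \(\conj{e_{i,j}}\) has degree \(-j\), so the counterpart of \(Z\) on \(\conj\LL\otimes\LL\) is \(\widetilde Z(\conj{e_{i,j}}\otimes e_{k,l})=\zeta^{jl}\,\conj{e_{i,j}}\otimes e_{k,l}\).

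\begin{definition}
\label{def:unitary}
A unitary \(\FF\) on \(\LL\otimes\LL\) is a \emph{braided multiplicative unitary} over \(\T\) if it commutes with all \(U_\lambda\otimes U_\lambda\) and
\begin{equation}
 \label{eq:pentagon}
 \FF_{23}\FF_{12}=\FF_{12}\,Z_{23}\FF_{13}Z_{23}^*\,\FF_{23}.
\end{equation}
It is \emph{manageable} if there are an injective positive self-adjoint operator \(Q\) on \(\LL\) and a unitary \(\widetilde\FF\) on \(\conj\LL\otimes\LL\) such that \(Q\) commutes with all \(U_\lambda\), \(Q\otimes Q\) commutes with \(\FF\), and
\begin{equation}
 \label{eq:manageable}
 \langle x\otimes u\mid Z^*\FF\mid y\otimes u'\rangle
 =\langle\conj y\otimes Qu\mid\widetilde\FF\widetilde Z^*\mid\conj x\otimes Q^{-1}u'\rangle
\end{equation}
for all \(x,y\in\LL\), \(u\in\Dom(Q)\) and \(u'\in\Dom(Q^{-1})\).
\end{definition}

\begin{definition}
\label{def:group}
Let \(\FF\) be a manageable braided multiplicative unitary. We call \((B,\Delta_B)\) the \emph{braided \(\Cst\)-quantum group over \(\T\) generated by} \(\FF\) if
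\begin{enumerate}
\item \(B=[(\omega\otimes\Id)\FF:\omega\in\Bound(\LL)_*]\) and \(\FF\in\U(\Comp(\LL)\otimes B)\);
\item \(\Delta_B\in\Mor(B,B\boxtimes B)\) is \(\T\)-equivariant and
\begin{equation}
 \label{eq:character}
 (\Id\otimes\Delta_B)\FF=\bigl((\Id\otimes j_1)\FF\bigr)\bigl((\Id\otimes j_2)\FF\bigr);
\end{equation}
\item \((\Delta_B\boxtimes\Id)\Delta_B=(\Id\boxtimes\Delta_B)\Delta_B\);
\item \([\Delta_B(B)j_1(B)]=B\boxtimes B=[\Delta_B(B)j_2(B)]\).
\end{enumerate}
By (1), equation~\eqref{eq:character} determines \(\Delta_B\) uniquely.
\end{definition}

\section{The quantum exponential function of weighted shifts}
\label{sec:exp}

Let \(E(z)\defeq\prod_{k\ge0}(1+\mu^{2k}z)\). Woronowicz's quantum exponential function \(\Fq\colon\Specn\to\T\) is given by \(\Fq(z)=E(\conj z)/E(z)\), with the value \(-1\) at the zeros of~\(E\). It satisfies \(\Fq(\conj z)=\conj{\Fq(z)}\) and \(\Fq(0)=1\).

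\subsection{Fourier coefficients}
For \(s,m\in\Z\), let \(c(s,m)\) be the \(m\)th Fourier coefficient of the function \(w\mapsto\Fq(\mu^sw)\) on~\(\T\). Clearly \(\abs{c(s,m)}\le1\). These numbers are values of Hahn--Exton \(q\)-Bessel functions, and the identities in the next lemma are classical; compare~\cites{KS1992,B1992,G2016}.

\begin{lemma}
\label{lem:coefficients}
The function \(\Fq\) is continuous, its Fourier series on each circle converges absolutely, and
\begin{gather}
 \label{eq:recurrence}
 \mu^mc(s+1,m)=c(s,m)+\mu^sc(s,m-1),\\
 \label{eq:symmetry}
 c(s+m,m)=(-\mu)^mc(s,-m).
\end{gather}
In particular, \(\abs{c(s,m)}\le\mu^m\). For fixed \(m\), the sequence \(c(\,\cdot\,,m)\) is not constant, and
\begin{equation}
 \label{eq:decay}
 c(s,m)=
 \begin{cases}
  \delta_{m,0}+O(\mu^{s})&\text{as }s\to+\infty,\\
  O(\mu^{-s})&\text{as }s\to-\infty.
 \end{cases}
\end{equation}
\end{lemma}

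\begin{proof}
Put \(f_s(w)=E(\mu^s/w)/E(\mu^sw)\). For \(s\ge1\) this function is holomorphic on \(0<\abs{w}<\mu^{-1}\). For \(s\le0\), the identity \(1+\mu^t/w=\mu^tw^{-1}(1+\mu^{-t}w)\) gives
\begin{equation}
 \label{eq:reflection}
 f_s(w)=f_{2-s}(w)\prod_{t\in\{s,s+2,\dots,-s\}}\frac{1+\mu^t/w}{1+\mu^tw}=w^{s-1}f_{2-s}(w).
\end{equation}
So every \(f_s\) is holomorphic on that punctured disc, and \(f_s(-1)=-1\) for even \(s\le0\). Hence \(\Fq(\mu^sw)=f_s(w)\) for all \(w\in\T\), and the \(c(s,m)\) are the Laurent coefficients of~\(f_s\). Continuity of \(\Fq\) at \(0\) is clear. Comparing coefficients in \(f_{s+1}(\mu w)=(1+\mu^sw)f_s(w)\) yields~\eqref{eq:recurrence}.

Let \(\pi_a=\prod_{k=1}^a(1-\mu^{2k})\). Euler's series are \(E(z)=\sum_{b\ge0}\mu^{b(b-1)}z^b/\pi_b\) and, for \(\abs{z}<1\), \(1/E(z)=\sum_{a\ge0}(-z)^a/\pi_a\). Expanding \(f_s(w)\) for small \(\abs{w}\), we find
\[
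 c(s,m)=h_m(\mu^s),\qquad
 h_m(z)\defeq\sum_{\substack{a,b\ge0\\ a-b=m}}\frac{(-1)^a\mu^{b(b-1)}}{\pi_a\pi_b}\,z^{a+b}.
\]
In this sum \(b(b-1)+m(a+b)=a(a-1)+m\). Exchanging \(a\) and \(b\) therefore gives \(h_m(\mu^mz)=(-\mu)^mh_{-m}(z)\), which proves~\eqref{eq:symmetry}. The function \(h_m\) is entire and nonconstant, so it is not constant on \(\mu^\Z\). Since \(h_m(0)=\delta_{m,0}\), the first line of~\eqref{eq:decay} holds. For the second, \eqref{eq:reflection} shows that \(\abs{c(s,m)}=\abs{c(2-s,m+1-s)}\le\mu^{m+1-s}\) when \(s\le0\).
\end{proof}

\subsection{Two operator equalities}
Let \(\DD\subset\ell^2(\Z^d)\) be the space of finitely supported vectors. A \emph{shift} with \emph{step} \(a\in\Z^d\) is an operator of the form \(Te_x=t(x)e_{x+a}\), where \(\abs{t(x)}\in\mu^\Z\) for all~\(x\). Products, inverses and adjoints of shifts are shifts. Algebraic operations on shifts are performed on \(\DD\), and a shift and its closure are denoted by the same letter. A shift also acts coordinatewise on arbitrary functions on~\(\Z^d\).

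The modulus \(\abs{T}\) of a shift is diagonal. The shift is normal if and only if \(\abs{t(x+a)}=\abs{t(x)}\) for all \(x\), that is, \(T^*T=TT^*\) on~\(\DD\). In that case \(\Sp(T)\subseteq\Specn\), and
\begin{equation}
 \label{eq:calculus}
 \Fq(T)e=\sum_{m\in\Z}c(s,m)\Phi_T^me\qquad\text{whenever }\abs{T}e=\mu^se.
\end{equation}

Two normal shifts form a \emph{\(\mu\)-pair} \((R,S)\) if
\begin{equation}
 \label{eq:pair}
 SR=\mu^2RS,\qquad\abs{S}R=\mu R\abs{S}.
\end{equation}
As \(S^*=\abs{S}^2S^{-1}\), the second condition may be replaced by \(S^*R=RS^*\). Thus each of \(R,S\) commutes on \(\DD\) with each of \(R^*,S^*\). It follows that \((R,RS)\) and \((S^*,R^*)\) are \(\mu\)-pairs too. The relations~\eqref{eq:pair} for \((R,S)\) and for \((S^*,R^*)\) give, respectively,
\begin{equation}
 \label{eq:phases}
 \Phi_SR=\mu R\Phi_S,\qquad S\Phi_R=\mu\Phi_RS.
\end{equation}
The step of \(R\) preserves the eigenvalue of \(\abs{R}\) and multiplies that of \(\abs{S}\) by~\(\mu\). The step of \(S\) preserves the eigenvalue of \(\abs{S}\) and divides that of \(\abs{R}\) by~\(\mu\). So the two steps are linearly independent.

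\begin{proposition}[Woronowicz]
\label{prop:equalities}
For every \(\mu\)-pair \((R,S)\),
\begin{gather}
 \label{eq:sum}
 \Fq(S)R\Fq(S)^*=R\dotplus RS,\\
 \label{eq:five}
 \Fq(S)\Fq(R)=\Fq(R)\Fq(RS)\Fq(S).
\end{gather}
\end{proposition}

\begin{proof}
Let \(N=\Fq(S)R\Fq(S)^*\). This operator is normal, with core \(\Fq(S)\DD\). Let \(T\) be the closure of \((R+RS)|_{\DD}\), which exists because the adjoint is defined on~\(\DD\). The finite truncations of a vector in \(\Dom(R)\cap\Dom(RS)\) converge to it in both graph norms, so \(T=R\dotplus RS\).

Take a basis vector \(e\), say with \(\abs{S}e=\mu^se\). The vectors \(\xi_k=\sum_{\abs{m}\le k}c(s,m)\Phi_S^me\) lie in \(\DD\) and converge to \(\Fq(S)e\). By~\eqref{eq:phases} and the recurrence~\eqref{eq:recurrence},
\begin{multline*}
 (R+RS)\xi_k=\sum_{-k<m\le k}c(s+1,m)\Phi_S^mRe\\
 +\mu^kc(s,-k)\Phi_S^{-k}Re+\mu^{s-k-1}c(s,k)\Phi_S^{k+1}Re.
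\end{multline*}
The sum converges to \(\Fq(S)Re\), because \(\abs{S}Re=\mu^{s+1}Re\). The two remaining terms tend weakly to \(0\): their coefficients are bounded, since \(\abs{c(s,m)}\le\mu^m\), and the vectors \(\Phi_S^mRe\) are orthogonal and of equal norm. The graph of \(T\) is weakly closed, so
\begin{equation}
 \label{eq:intertwine}
 T\Fq(S)\xi=\Fq(S)R\xi\qquad\text{for }\xi\in\DD.
\end{equation}
Hence \(N\subseteq T\). On the other hand, \(T\) and \(T^*\) commute on \(\DD\), so \(\norm{T^*\xi}=\norm{T\xi}\) there. Therefore
\[
 \Dom(T)\subseteq\Dom(T^*)\subseteq\Dom(N^*)=\Dom(N),
\]
and \(N=T\). This proves~\eqref{eq:sum}. It also shows that \(\DD\) is a core for \(N\), and hence for~\(N^*\).

Next let \(\xi,\eta\in\DD\). Equation~\eqref{eq:intertwine}, for the pairs \((R,S)\) and \((S^*,R^*)\), gives the coordinatewise identities
\begin{align*}
 \Fq(S)(R+S)\xi&=(R+RS+S)\Fq(S)\xi,\\
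 \Fq(R)^*(R^*+S^*)\eta&=(R^*+S^*R^*+S^*)\Fq(R)^*\eta.
\end{align*}
The vector \(\Fq(S)\xi\) is supported on finitely many lines parallel to the step of \(S\), and \(\Fq(R)^*\eta\) on finitely many lines parallel to the step of~\(R\). Two nonparallel lines meet at most once. So when we pair the first identity with \(\Fq(R)^*\eta\), all sums on the right are finite, and we may move \(R+RS+S\) across the inner product. The second identity then gives
\[
 \langle\eta\mid\Fq(R)\Fq(S)(R+S)\xi\rangle=\langle(R^*+S^*)\eta\mid\Fq(R)\Fq(S)\xi\rangle.
\]
Apply this to the \(\mu\)-pair \((R,RS)\). With \(G=\Fq(R)\Fq(RS)\), it reads \(\langle\eta\mid GN\xi\rangle=\langle N^*\eta\mid G\xi\rangle\). As \(\DD\) is a core for both \(N\) and \(N^*\), we get \(GNG^*\subseteq N\). Both sides are normal, so they are equal.

Consequently the unitary \(H=\Fq(S)^*G\Fq(S)\) commutes with \(R\), and hence with~\(\Phi_R\). By~\eqref{eq:phases},
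\[
 H=\Phi_R^{-k}H\Phi_R^k=\Fq(\mu^kS)^*\Fq(R)\Fq(\mu^kRS)\Fq(\mu^kS)\qquad\text{for all }k\in\Z.
\]
As \(k\to+\infty\), the right-hand side tends strongly to \(\Fq(R)\), because \(\Fq(\mu^kz)\to1\) boundedly for every~\(z\). Thus \(H=\Fq(R)\), which is~\eqref{eq:five}.
\end{proof}

\section{The braided multiplicative unitary}
\label{sec:unitary}

The operators \(v\), \(n\), \(P\) and \(A\defeq n^{-1}vP\) are shifts on~\(\LL\). Following~\cite{RR2021}, define \(X\defeq A\otimes vn\) and \(\YY\defeq\sum_{i,j}p_{i,j}\otimes v^{-i-j}\), where \(p_{i,j}\) is the projection onto \(\C e_{i,j}\). Explicitly,
\begin{equation}
 \label{eq:XY}
 \begin{aligned}
 X(e_{i,j}\otimes e_{k,l})&=\zeta^{-j}q^{k-i+1}\,e_{i-1,j-1}\otimes e_{k-1,l+1},\\
 \YY(e_{i,j}\otimes e_{k,l})&=e_{i,j}\otimes e_{k+i+j,l}.
 \end{aligned}
\end{equation}
The shift \(X\) is normal, since it preserves \(k-i\).

\begin{theorem}
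\label{the:unitary}
The unitary \(\FF\defeq\Fq(X)\YY\) is a manageable braided multiplicative unitary over~\(\T\).
\end{theorem}

\begin{proof}
We begin with the matrix of~\(\FF\). On \(e_{i,j}\otimes e_{k+i+j,l}\) the operator \(\abs{X}\) has eigenvalue \(\mu^{k+j+1}\), and successive applications of \(\Phi_X\) contribute the factors \(\phi^{k-j+1},\phi^{k-j+3},\dotsc\). So \(\Phi_X^m\) contributes \(\phi^{m(k-j+m)}\), for negative \(m\) as well. By~\eqref{eq:calculus},
\begin{equation}
 \label{eq:matrix}
 \FF(e_{i,j}\otimes e_{k,l})
 =\sum_{m\in\Z}\phi^{m(k-j+m)}c(k+j+1,m)\,e_{i-m,j-m}\otimes e_{k+i+j-m,l+m}.
\end{equation}
In particular, \(\FF\) preserves \(j+l\). Hence it commutes with all \(U_\lambda\otimes U_\lambda\), and with \(Q\otimes Q\) for \(Qe_{i,j}\defeq\mu^je_{i,j}\). Evidently \(Q\) commutes with all~\(U_\lambda\).

\smallskip
\emph{The pentagon equation.} From the definitions,
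\begin{gather}
 \label{eq:relations}
 vn=q\,nv,\qquad Av=q\,vA,\qquad An=\conj q\,nA,\\
 \label{eq:Yconj}
 \begin{gathered}
 \YY(v\otimes1)\YY^*=v\otimes v,\qquad \YY(n\otimes1)\YY^*=n\otimes v^*,\\
 \YY(A\otimes1)\YY^*=A\otimes v^2.
 \end{gathered}
\end{gather}
Thus \(X\) commutes with \(v\otimes v\). So the operator \(\YY_{12}\YY_{13}=\sum p_{i,j}\otimes(v\otimes v)^{-i-j}\), which equals \(\YY_{23}\YY_{12}\YY_{23}^*\), commutes with~\(X_{23}\). Moreover \(\YY\) commutes with \(vn\otimes1\), so \(\YY_{23}\) commutes with~\(X_{12}\).

By~\eqref{eq:relations} we have \(X_{23}X_{12}=\mu^2X_{12}X_{23}\), and by~\eqref{eq:XY} we have \(\abs{X_{23}}X_{12}=\mu X_{12}\abs{X_{23}}\). Hence \((X_{12},X_{23})\) is a \(\mu\)-pair, and~\eqref{eq:five} gives
\begin{align*}
 \FF_{23}\FF_{12}
 &=\Fq(X_{23})\Fq(X_{12})\,\YY_{23}\YY_{12}\\
 &=\Fq(X_{12})\Fq(X_{12}X_{23})\Fq(X_{23})\,\YY_{12}\YY_{13}\YY_{23}\\
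 &=\Fq(X_{12})\Fq(A\otimes v^2P\otimes vn)\,\YY_{12}\YY_{13}\,\FF_{23}\\
 &=\FF_{12}\,\Fq(A\otimes P\otimes vn)\YY_{13}\,\FF_{23}.
\end{align*}
The last step uses~\eqref{eq:Yconj} and the fact that \(\YY\) commutes with \(1\otimes P\). By~\eqref{eq:j2}, \(\Fq(A\otimes P\otimes vn)\YY_{13}=Z_{23}\FF_{13}Z_{23}^*\). This proves~\eqref{eq:pentagon}.

\smallskip
\emph{Manageability.} On \(\conj\LL\otimes\LL\), define a normal shift \(\widetilde X\) and a unitary \(\widetilde\YY\) by
\begin{align*}
 \widetilde X(\conj{e_{i,j}}\otimes e_{k,l})&=-\mu\,\conj q^{\,k-i}\;\conj{e_{i-1,j-1}}\otimes e_{k-1,l-1},\\
 \widetilde\YY(\conj{e_{i,j}}\otimes e_{k,l})&=\conj{e_{i,j}}\otimes e_{k+i+j,l},
\end{align*}
and put \(\widetilde\FF\defeq\Fq(\widetilde X)\widetilde\YY\widetilde Z^2\). Formula~\eqref{eq:calculus}, with \(m\) replaced by \(-m\), gives
\[
 \widetilde\FF\widetilde Z^*(\conj{e_{i,j}}\otimes e_{k,l})
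 =\zeta^{jl}\sum_{m\in\Z}(-\phi^{k+j})^mc(k+j+1,-m)\,\conj{e_{i+m,j+m}}\otimes e_{k+i+j+m,l+m}.
\]
Since \(\DD\) is a core for \(Q\) and \(Q^{-1}\), we need only check~\eqref{eq:manageable} on basis vectors. Let \(x=e_{i,j}\) and \(u'=e_{k,l}\). By the last formula and~\eqref{eq:matrix}, both sides vanish unless \(y=e_{i+m,j+m}\) and \(u=e_{k+i+j+m,l+m}\) for some~\(m\). In that case~\eqref{eq:manageable} reads
\[
 \zeta^{j(l+m)}\phi^{m(k-j)}c(k+j+1+m,m)=\mu^m\zeta^{jl}(-\phi^{k+j})^mc(k+j+1,-m).
\]
As \(\zeta=\phi^2\), this is the symmetry~\eqref{eq:symmetry}.
\end{proof}

\section{The braided quantum group \texorpdfstring{\(\qE\)}{Eq(2)}}
\label{sec:group}

It remains to verify Definition~\ref{def:group} for the unitary \(\FF\) of Theorem~\ref{the:unitary}.

\subsection{The C*-algebra of slices}
For \(t,m\in\Z\), define a function on \(\Specn\) by
\[
 g_{t,m}(\mu^sw)\defeq c(s+t,m)\,w^m\quad(s\in\Z,\ w\in\T),\qquad g_{t,m}(0)\defeq\delta_{m,0}.
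\]
By~\eqref{eq:decay}, it belongs to \(\Contvin(\Specn)\).

\begin{lemma}
\label{lem:total}
The functions \(g_{t,m}\) span a dense subspace of \(\Contvin(\Specn)\).
\end{lemma}

\begin{proof}
Let \(\nu\) be a finite complex measure on \(\Specn\) that annihilates them all. We must show that \(\nu=0\). As \(t\to-\infty\), the functions \(g_{t,0}\) converge pointwise and boundedly to the indicator function of \(\{0\}\). So \(\nu(\{0\})=0\). Fix \(m\) and put
\[
 \nu_m(s)=\int_{\abs{z}=\mu^s}(z/\abs{z})^m\,d\nu(z),\qquad \gamma(s)=c(s+1,m)-c(s,m).
\]
The sequence \(\nu_m\) is absolutely summable. By Lemma~\ref{lem:coefficients}, the sequence \(\gamma\) is nonzero and \(O(\mu^{\abs{s}})\). Integrating \(g_{t+1,m}-g_{t,m}\) gives \(\sum_s\nu_m(s)\gamma(s+t)=0\) for every~\(t\). Therefore
\[
 \Bigl(\sum_s\nu_m(s)w^{-s}\Bigr)\Bigl(\sum_s\gamma(s)w^s\Bigr)=0\qquad\text{for all }w\in\T.
\]
The second factor is holomorphic on \(\mu<\abs{w}<\mu^{-1}\) and not identically zero, so it has finitely many zeros on~\(\T\). The first factor is continuous, so it vanishes identically, and \(\nu_m=0\). Thus on each circle all Fourier coefficients of \(\nu\) vanish, and \(\nu=0\).
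\end{proof}

\begin{proposition}
\label{prop:slices}
We have \([(\omega\otimes\Id)\FF:\omega\in\Bound(\LL)_*]=B\) and \(\FF\in\U(\Comp(\LL)\otimes B)\).
\end{proposition}

\begin{proof}
The functionals \(\omega=\langle e_{i',j'}\mid\cdot\mid e_{i,j}\rangle\) are total in \(\Bound(\LL)_*\). By~\eqref{eq:matrix}, the corresponding slice is zero unless \((i',j')=(i-m,j-m)\) for some~\(m\). Since \(\Phi_ne_{k,l}=\phi^ke_{k,l+1}\), it then equals
\[
 (\omega\otimes\Id)\FF=\phi^{m(m-j)}\,v^{m-i-j}\,g_{j+1,m}(n).
\]
Up to phases, these are exactly the operators \(v^rg_{t,m}(n)\) with \(r,t,m\in\Z\). By Lemma~\ref{lem:total}, their closed linear span is~\(B\).

Now consider the elements \(y=\theta\otimes v^rf(n)\), where \(\theta\) is a matrix unit, \(r\in\Z\), and \(f\in\Contvin(\Specn)\) has compact support. They are total in \(\Comp(\LL)\otimes B\). Left multiplication by \(\YY\), \(\YY^*\), \(X\) or \(X^*\) sends such an element to another of the same form. In particular, \(\YY\) is a multiplier. By~\eqref{eq:XY}, the range of \(y\) lies in the spectral subspace of \(X\) for some compact subset of~\(\Specn\). On that set, \(\Fq\) is a uniform limit of polynomials in \(z\) and~\(\conj z\). Hence \(\Fq(X)y\) and \(\Fq(X)^*y\) lie in \(\Comp(\LL)\otimes B\), and \(\Fq(X)\) is a multiplier as well.
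\end{proof}

\subsection{The comultiplication}
Define a nondegenerate representation of \(B\) on \(\LL\otimes\LL\) by
\[
 \Delta_B(b)\defeq\FF(b\otimes1)\FF^*.
\]

\begin{theorem}
\label{the:main}
For every \(q\in\C\) with \(0<\abs{q}<1\), the unitary \(\FF\) generates \(\qE=(B,\Delta_B)\) as a braided \(\Cst\)-quantum group over \(\T\), and \(\Delta_B\) satisfies~\eqref{eq:comult}.
\end{theorem}

\begin{proof}
Condition (1) of Definition~\ref{def:group} is Proposition~\ref{prop:slices}. For a nondegenerate representation or morphism \(\rho\) of \(B\), write \(\FF_\rho=(\Id\otimes\rho)\FF\). Then
\[
 \FF_{\Delta_B}=\FF_{23}\FF_{12}\FF_{23}^*,\qquad
 \FF_{j_1}=\FF_{12},\qquad
 \FF_{j_2}=Z_{23}\FF_{13}Z_{23}^*.
\]
So the pentagon equation says that \(\FF_{\Delta_B}=\FF_{j_1}\FF_{j_2}\), which is~\eqref{eq:character}.

Let \(\omega\), \(\theta\) and \(b\) range over \(\Bound(\LL)_*\), \(\Comp(\LL)\) and \(B\), respectively. Since \(\FF_{j_2}\) is a unitary multiplier of \(\Comp(\LL)\otimes j_2(B)\),
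\begin{align*}
 [\Delta_B(B)j_2(B)]
 &=\bigl[(\omega\otimes\Id)\bigl(\FF_{j_1}\FF_{j_2}(\theta\otimes j_2(b))\bigr)\bigr]\\
 &=\bigl[(\omega\otimes\Id)\bigl(\FF_{j_1}(\theta\otimes j_2(b))\bigr)\bigr]
 =[j_1(B)j_2(B)]=B\boxtimes B.
\end{align*}
In the same way, absorbing \(\FF_{j_1}\) into \(\theta\otimes j_1(b)\) on the left gives \([j_1(B)\Delta_B(B)]=B\boxtimes B\). Taking adjoints, we obtain condition~(4). It follows that
\[
 [\Delta_B(B)(B\boxtimes B)]=[\Delta_B(B)j_1(B)j_2(B)]=B\boxtimes B,
\]
so \(\Delta_B\in\Mor(B,B\boxtimes B)\). It is equivariant because \(\FF\) commutes with all \(U_\lambda\otimes U_\lambda\). This proves condition~(2).

Let \(\iota_1,\iota_2,\iota_3\) be the canonical morphisms from \(B\) to \(B\boxtimes B\boxtimes B\), and let \(\rho\) be either \((\Delta_B\boxtimes\Id)\Delta_B\) or \((\Id\boxtimes\Delta_B)\Delta_B\). In both cases, two applications of~\eqref{eq:character} give \(\FF_\rho=\FF_{\iota_1}\FF_{\iota_2}\FF_{\iota_3}\). So the two morphisms agree on the slices of \(\FF\), and condition~(3) follows.

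Finally, we evaluate \(\Delta_B\) on the generators, using~\eqref{eq:Yconj}. Since \(X\) commutes with \(v\otimes v\), we have \(\Delta_B(v)=v\otimes v\). The normal shift \(R=n\otimes v^*\) satisfies \(XR=\mu^2RX\) by~\eqref{eq:relations} and \(\abs{X}R=\mu R\abs{X}\) by~\eqref{eq:XY}. So \((R,X)\) is a \(\mu\)-pair, with \(RX=vP\otimes n\). Now~\eqref{eq:sum} gives
\[
 \Delta_B(n)=\Fq(X)(n\otimes v^*)\Fq(X)^*=n\otimes v^*\dotplus vP\otimes n.
\]
By~\eqref{eq:j2}, these are the formulas~\eqref{eq:comult}.
\end{proof}

When \(q\) is real, \(Z\) and \(P\) are identity operators and \(B\boxtimes B=B\otimes B\). The proof therefore also constructs Woronowicz's quantum groups~\cites{W1991a,W1991b}.

\begin{corollary}
For \(0<q<1\), the operator \(\FF\) is an ordinary manageable multiplicative unitary. It generates the \(\Cst\)-quantum group \((B,\Delta_B)\) with \(\Delta_B(v)=v\otimes v\) and \(\Delta_B(n)=v\otimes n\dotplus n\otimes v^*\).
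\end{corollary}

\end{document}
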